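\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tK}{\widetilde K}
\newcommand{\vs}{\varsigma}
\newcommand{\ov}{\overline}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{A derived Serre presentation for the $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

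\begin{abstract}
Let $(\U,\Ui)$ be a quantum symmetric pair of Kac--Moody type with an arbitrary Satake diagram. We determine all higher syzygies of the Serre relations of $\Ui$. They are indexed by the Weyl group and are given by closed products of two-sided $\imath$divided powers. We deduce that $\Ui$ is resolved by a dg algebra which is free over the Levi part, has no superfluous generator, and gives the Serre presentation in degree zero. As an application, we compute the homology of the split $\imath$quantum groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\U$ be the quantum group of a symmetrizable Kac--Moody algebra. To a Satake diagram $(I=I_\circ\sqcup I_\bullet,\tau)$, Letzter \cite{Le99} and Kolb \cite{Ko14} attach a coideal subalgebra $\Ui\subset\U$, the $\imath$quantum group. It is generated by a Levi part $\cM$ and by elements $B_i$ which satisfy inhomogeneous analogues of the $q$-Serre relations.

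These relations were computed for small Cartan integers in \cite{Le03,Ko14,BK15}. Chen, Lu and Wang \cite[Theorem 3.1]{CLW21} gave a Serre presentation for all quasi-split diagrams, that is, for $I_\bullet=\emptyset$. Its key relation is written with the $\imath$divided powers:
\begin{equation}\label{eq:CLW}
\sum_{n=0}^{1-a_{ij}}(-1)^nB^{(n)}_{i,\ov{a_{ij}}+\ov p}\,B_j\,B^{(1-a_{ij}-n)}_{i,\ov p}=0\qquad(\tau i=i\ne j).
\end{equation}
Other forms and proofs appear in \cite{CKY21,Ca23}, and higher order versions in \cite{CLW21b}. Diagrams with black nodes were studied in \cite{DC19,CLLW22}, and Kolb and Yakimov \cite{KY21} completed the list of defining relations for all diagrams.

A presentation is only the beginning of a resolution. It does not describe the relations among the relations, or their syzygies in turn, and these are needed for homological computations with $\Ui$. We know of no earlier description of them.

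\subsection{}
This paper extends the Serre presentation to all homological degrees, for every Satake diagram of Kac--Moody type. We use operators $D_i^{(n)}$ on $\Ui$-bimodules, which we call two-sided $\imath$divided powers. They are explicit products of linear and quadratic factors in left and right multiplication by $B_i$, and \eqref{eq:CLW} reads $D_i^{(1-a_{ij})}B_j=0$. To an element $w=s_{i_1}\cdots s_{i_r}$ of the Weyl group $W$ we attach
\[
\xi_w=D_{i_1}^{(n_1)}\cdots D_{i_r}^{(n_r)}(1\otimes1),
\]
where the $n_k$ are the heights of the positive coroots made negative by $w$. Our main results are the following.
\begin{itemize}
\item The bimodules $P_w$ generated by the $\xi_w$ are nested according to the Bruhat order, and the signed inclusions form a resolution
\[
\cdots\to\bigoplus_{\ell(w)=2}P_w\to\bigoplus_{\ell(w)=1}P_w\to P_e\to\Ui\to0
\]
(Theorem~\ref{thm:res}). Length $1$ accounts for the generators, length $2$ for the Serre relations, and greater lengths for the higher syzygies.
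\item The algebra $\Ui$ is quasi-isomorphic to a dg tensor algebra over $\cM$ with one generator $x_w$, of degree $\ell(w)-1$, for each minimal coset representative $w\neq e$ of $W_\bullet\backslash W$. The linear part of the differential is given by the formulas above, and no generator can be omitted (Theorem~\ref{thm:dg}).
\end{itemize}
For a quasi-split diagram, the second result in degree $0$ is the presentation of \cite{CLW21}.

\subsection{}
We turn Verma modules $M$ into bimodules $\Ui\otimes M$ by means of the coproduct. A form of the quantum Iwasawa decomposition \cite{Le99,Ko14} shows that these bimodules have very simple presentations. A rank one computation shows that $D_i^{(n)}$ produces exactly the singular vectors. The first result then follows from the Bernstein--Gelfand--Gelfand (BGG) resolution \cite{BGG75}, in the quantum Kac--Moody form of Heckenberger and Kolb \cite{HK07}. For the second, we attach generators one filtration step at a time, in the manner of Adams and Hilton \cite{AH56}. Since $\Ui$ is not graded and $\cM$ is not semisimple, each step has to be carried out with split complexes of $\cM$-bimodules.

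The rank one ingredients have predecessors. The eigenvalue computation goes back to Koornwinder \cite{Koo93}, and the two-variable polynomials occur for the $q$-Onsager algebra in \cite{BV14}. Carlini \cite{Ca23} derived \eqref{eq:CLW} from $\mathfrak{sl}_2$-theory, using the adjoint action.

\subsection{}
As an application, we show that the homology of a split $\imath$quantum group is computed by an explicit complex with entries $0,\pm1$, independent of $q$ (Theorem~\ref{thm:tor}). When all Cartan integers are even, our numbers of generators, relations and syzygies are the least possible among all presentations and resolutions.

Two limits should be noted. The parameter $q$ is an indeterminate throughout. Also, the nonlinear part of the dg differential is constructed recursively, and we do not have a closed formula for it.

\subsection{}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:main} states the main theorems. They are proved in Sections~\ref{sec:verma} and~\ref{sec:dg}. Section~\ref{sec:tor} contains the application.

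\section{The preliminaries}\label{sec:prelim}

\subsection{Quantum groups}
Let $\Bbbk=\mathbb K(q)$, where $\mathbb K$ is a field of characteristic $0$. Fix an $X$-regular and $Y$-regular root datum $(Y,X)$ of type $(I,\cdot)$, with simple roots $\alpha_i$, simple coroots $h_i$, and $a_{ij}=\langle h_i,\alpha_j\rangle$. The quantum group $\U=\U^-\U^0\U^+$ over $\Bbbk$ has generators $E_i,F_i,K_\mu$ as in \cite{Lu93}, and
\[
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes\tK_i^{-1}+1\otimes F_i,\quad \Delta(K_\mu)=K_\mu\otimes K_\mu .
\]
We use the standard notation $q_i$, $[n]_i$, $[n]_i^!$, $F_i^{(n)}$. For a word $J=(j_1,\dots,j_r)$ in $I$ put $F_J=F_{j_1}\cdots F_{j_r}$. A weight vector is \emph{singular} if all $E_i$ kill it.

The Weyl group $W$ has identity $e$, length function $\ell$, and dot action $s_i\cdot\nu=s_i\nu-\alpha_i$. We write $w'\lessdot w$ if $w'<w$ in the Bruhat order and $\ell(w')=\ell(w)-1$.

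\subsection{The $\imath$quantum group $\Ui$}
Let $(I_\bullet,\tau)$ be an admissible pair \cite[Definition 2.3]{Ko14}, with $\tau$ extended compatibly to $X$ and $Y$. The nodes of $I_\bullet$ are called black and those of $I_\circ=I\setminus I_\bullet$ white. The group $W_\bullet$ generated by the black reflections is finite; let $w_\bullet$ be its longest element. Put $\theta=-w_\bullet\tau$ and $Y^\imath=\{\mu\in Y\mid\theta\mu=\mu\}$. Choose $\vs_i\in\Bbbk^\times$ for $i\in I_\circ$, with $\vs_i=\vs_{\tau i}$ if $\langle h_i,\theta\alpha_i\rangle=0$. With Lusztig's braid operators $T_w=T''_{w,1}$, set
\[
B_i=F_i+\vs_iT_{w_\bullet}(E_{\tau i})\tK_i^{-1}\quad(i\in I_\circ),\qquad B_j=F_j\quad(j\in I_\bullet).
\]
We consider three subalgebras of $\U$:
\[
\cH=\langle E_j,K_\mu\mid j\in I_\bullet,\ \mu\in Y^\imath\rangle,\quad
\cM=\langle\cH,F_j\mid j\in I_\bullet\rangle,\quad
\Ui=\langle\cH,B_i\mid i\in I\rangle .
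\]
One has $\Delta(\cM)\subset\cM\otimes\cM$ and $\Delta(\Ui)\subset\Ui\otimes\U$. The general definition of $\Ui$ has further parameters $\kappa_i$. By \cite[Theorem 7.1]{Ko14}, changing them gives an isomorphism which fixes $\cH$ and matches the $B_i$. Our main theorems are invariant under such isomorphisms, so we take $\kappa=0$.

Put $B_J=B_{j_1}\cdots B_{j_r}$. We need three facts from \cite[\S\S5--7]{Ko14}.
\begin{itemize}
\item[(K1)] $K_\mu B_i=q^{-\langle\mu,\alpha_i\rangle}B_iK_\mu$ for $\mu\in Y^\imath$, and $E_jB_i=B_iE_j$ for $j\in I_\bullet$, $i\in I_\circ$.
\item[(K2)] If monomials $F_J$ form a basis of $\U^-$, the corresponding $B_J$ form a basis of $\Ui$ as a right $\cH$-module.
\item[(K3)] For $i\in I_\circ$, the element $\Delta(B_i)-B_i\otimes\tK_i^{-1}-1\otimes F_i$ lies in $\bigoplus_\gamma\cH\otimes\U^+_\gamma\tK_i^{-1}$, where $\gamma$ runs over $\alpha_{\tau i}+\sum_{j\in I_\bullet}\mathbb N\alpha_j$.
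\end{itemize}
If $\tau i=i\in I_\circ$, write the component $\gamma=\alpha_i$ in (K3) as $q_i^{-1}z_i\otimes E_i\tK_i^{-1}$. The element $z_i$ is a polynomial in the black $E_j$, so it commutes with $B_i$. For all other $i\in I$ put $z_i=0$. In the quasi-split case, $z_i=q_i\vs_i$ whenever $\tau i=i$.

\subsection{The BGG resolution}
Let $M(\nu)$ be the Verma module of highest weight $\nu$, and let $v_e$ be a highest weight vector of $M(0)$. For a reduced expression $w=s_{i_1}\cdots s_{i_r}$ put
\begin{equation}\label{eq:nk}
n_k=\langle h_{i_k},\,s_{i_{k+1}}\cdots s_{i_r}\cdot0\rangle+1,\qquad v_w=F_{i_1}^{(n_1)}\cdots F_{i_r}^{(n_r)}v_e,\qquad M_w=\U v_w.
\end{equation}
Thus $n_k$ is the height of the positive coroot $s_{i_r}\cdots s_{i_{k+1}}h_{i_k}$. Fix signs $\sgn(w,w')=\pm1$ for $w'\lessdot w$ whose product around each Bruhat interval of length $2$ is $-1$, with $\sgn(s_i,e)=1$. Let $W^\bullet$ be the set of minimal length representatives of $W_\bullet\backslash W$.

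\begin{thm}[{\cite[28.1.2, 39.3.7]{Lu93}, \cite[\S3]{HK07}}]\label{thm:BGG}
\leavevmode
\begin{enumerate}
\item The vector $v_w$ is singular and independent of the reduced expression. One has $M_w\cong M(w\cdot0)$, and $M_w\subset M_{w'}$ for $w'\le w$.
\item The modules $C_n=\bigoplus_{\ell(w)=n}M_w$, with the inclusions multiplied by $\sgn(w,w')$ as differentials, form a resolution of the trivial module $\Bbbk$.
\item For $w\in W^\bullet$ let $\ov M_w=M_w/\sum_{j\in I_\bullet}M_{s_jw}$. The black $E_j,F_j$ act locally nilpotently on $\ov M_w$. The modules $\ov C_n=\bigoplus_{w\in W^\bullet,\,\ell(w)=n}\ov M_w$ form a quotient complex of $C$, which also resolves $\Bbbk$.
\end{enumerate}
\end{thm}

\section{A Serre resolution and a derived Serre presentation of $\Ui$}\label{sec:main}

\subsection{Two-sided $\imath$divided powers}
On a $\Ui$-bimodule, let $L_i$ and $R_i$ be left and right multiplication by $B_i$, and let $z_i$ act by left multiplication. These three operators commute. For $m\ge1$ and $k\ge0$ define
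\begin{gather*}
Q_{i,m}=L_i^2-(q_i^m+q_i^{-m})L_iR_i+R_i^2-[m]_i^2z_i,\\
D_i^{(2k)}=\frac{Q_{i,1}Q_{i,3}\cdots Q_{i,2k-1}}{[2k]_i^!},\qquad
D_i^{(2k+1)}=\frac{(L_i-R_i)\,Q_{i,2}Q_{i,4}\cdots Q_{i,2k}}{[2k+1]_i^!}.
\end{gather*}
In the quasi-split case with $\tau i=i$, setting $R_i=0$ in $D_i^{(n)}$ gives the $\imath$divided power $B^{(n)}_{i,\ov{n-1}}$ of \cite{CLW21}.

\subsection{A Serre resolution of $\Ui$}
For $\nu\in X$, let $P(\nu)$ be the $\Ui$-bimodule with one generator $\xi$ and relations
\begin{equation}\label{eq:Pnu}
E_j\xi=\xi E_j\quad(j\in I_\bullet),\qquad K_\mu\xi=q^{\langle\mu,\nu\rangle}\xi K_\mu\quad(\mu\in Y^\imath).
\end{equation}
For split $\Ui$ it is free of rank one. In general $P(0)=\Ui\otimes_\cH\Ui$, with generator $\xi_e=1\otimes1$. With the exponents \eqref{eq:nk}, define
\[
\xi_w=D_{i_1}^{(n_1)}\cdots D_{i_r}^{(n_r)}\xi_e\in P(0),\qquad P_w=\Ui\,\xi_w\,\Ui .
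\]

\begin{thm}\label{thm:res}
Let $\Ui$ be an $\imath$quantum group of arbitrary Kac--Moody type.
\begin{enumerate}
\item The element $\xi_w$ is independent of the reduced expression, and $\xi\mapsto\xi_w$ defines an isomorphism $P(w\cdot0)\cong P_w$.
\item $P_w\subset P_{w'}$ whenever $w'\le w$.
\item Let $\partial$ be the sum of the inclusions $P_w\subset P_{w'}$, $w'\lessdot w$, multiplied by $\sgn(w,w')$. The following sequence is exact:
\[
\cdots\xrightarrow{\partial}\bigoplus_{\ell(w)=2}P_w\xrightarrow{\partial}\bigoplus_{\ell(w)=1}P_w\xrightarrow{\partial}\Ui\otimes_\cH\Ui\xrightarrow{\rm mult}\Ui\to0.
\]
\item The bimodules $\ov P_w=P_w/\sum_{j\in I_\bullet}P_{s_jw}$, for $w\in W^\bullet$, form a quotient complex $\ov P$, which also resolves $\Ui$.
\end{enumerate}
\end{thm}

The inclusion $P_{s_is_j}\subset P_{s_i}$ encodes the Serre relations, as the next corollary shows. These relations are known \cite{CLW21,CLLW22,KY21}.

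\begin{cor}\label{cor:serre}
For $i\neq j$ in $I$, the element $C_{ij}:=D_i^{(1-a_{ij})}B_j$ of $\Ui$ lies in $\sum_kB_i^k\cH$. It is zero if $j\in I_\circ$ and $j\neq\tau i$.
\end{cor}

\begin{rem}\label{rem:compare}
Suppose $I_\bullet=\emptyset$. If $\tau i=i$, the relation $D_i^{(1-a_{ij})}B_j=0$ is \eqref{eq:CLW} up to sign, as a noncommutative polynomial. Indeed, the two have the same top degree terms by the $q$-binomial theorem, and the monomials $B_i^aB_jB_i^b$ with $a+b\le-a_{ij}$ are independent by (K2). If $\tau i\ne i$, then $D_i^{(1-a_{ij})}B_j$ is the usual $q$-Serre expression. The element $C_{i,\tau i}$ was computed in \cite[Theorem 3.6]{BK15} and lies in $B_i^{-a_{i,\tau i}}\cH$. So the relations $D_i^{(1-a_{ij})}B_j=C_{ij}$ are the Serre relations of \cite[Theorem 3.1]{CLW21}.
\end{rem}

\subsection{A derived Serre presentation of $\Ui$}
For $w\in W^\bullet$, let $\cX_w$ be the $\cM$-bimodule with one generator $x_w$, subject to \eqref{eq:Pnu} for $\nu=w\cdot0$ and to
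\[
D_j^{(\langle h_j,\,w\cdot0\rangle+1)}x_w=0\qquad(j\in I_\bullet).
\]
The same operator sends $\xi_w$ to $\xi_{s_jw}$. Hence Theorem~\ref{thm:res}(1) identifies
\begin{equation}\label{eq:induced}
\ov P_w=\Ui\otimes_\cM\cX_w\otimes_\cM\Ui,\qquad\text{in particular }\ \ov P_e=\Ui\otimes_\cM\Ui .
\end{equation}
Let $\cF$ be the tensor algebra over $\cM$ of $\bigoplus_{e\ne w\in W^\bullet}\cX_w$, where $\cX_w$ has degree $\ell(w)-1$. In the quasi-split case, $\cF$ is generated by $\cH$ and the $x_w$, $w\neq e$, subject only to $K_\mu x_w=q^{\langle\mu,w\cdot0\rangle}x_wK_\mu$.

By (K1) and Corollary~\ref{cor:serre}, there is an $\cM$-algebra map $p:\cF\to\Ui$ with $p(x_{s_i})=B_i$ which vanishes in positive degrees. The \emph{linear part} of $f\in\cF$ is $\nabla f\in\bigoplus_{w\ne e}\ov P_w$, defined by
\[
\nabla\cM=0,\qquad\nabla x_w=x_w,\qquad\nabla(fg)=\nabla(f)\,p(g)+p(f)\,\nabla(g).
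\]

\begin{thm}\label{thm:dg}
Let $\Ui$ be an $\imath$quantum group of arbitrary Kac--Moody type. There is a differential $d$ of degree $-1$ which makes $\cF$ a dg algebra and has the following properties.
\begin{enumerate}
\item The map $p:\cF\to\Ui$ is a quasi-isomorphism.
\item $\nabla(dx_w)=\partial x_w$ for $\ell(w)\ge2$.
\item If $\ell(w)\ge2$, then $dx_w\ne dy$ for every $y$ in the subalgebra generated by $\cM$ and the $x_u$ with $u\ne w$. In particular, no relation $dx_w$ with $\ell(w)=2$ follows from the others.
\item If $I_\bullet=\emptyset$, then $dx_{s_is_j}=\pm\big(D_i^{(1-a_{ij})}B_j-C_{ij}\big)$, read in $\cF$ with $x_{s_k}$ in place of $B_k$. Thus $H_0(\cF)=\Ui$ is the Serre presentation of \cite{CLW21}.
\end{enumerate}
\end{thm}

\begin{rem}
For the $q$-Onsager algebra ($a_{12}=a_{21}=-2$, split), there are two generators $x_w$ in every degree, and $\xi_w=\cdots D_1^{(5)}D_2^{(3)}D_1^{(1)}\xi_e$ or the same with $1$ and $2$ exchanged.
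\end{rem}

\section{Reduction to Verma modules}\label{sec:verma}

\subsection{The bimodules $\Ui\otimes M$}
For a $\U$-module $M$, we make $\Ui\otimes M$ a $\Ui$-bimodule by
\[
b\,(b'\otimes m)\,b''=\Delta(b)(b'b''\otimes m).
\]
This is an exact functor of $M$.

Let $|J|$ be the number of white letters in a word $J$. Let $\Ui_{\le a}$ be the span of the products of elements of $\cM$ and at most $a$ white generators $B_i$. For a singular vector $v\in M$, induction on the length of $J$ using (K3) gives
\begin{equation}\label{eq:tri}
B_J(1\otimes v)-1\otimes F_Jv\ \in\ \sum\Ui_{\le a}\otimes F_{J'}v,
\end{equation}
where the sum is over words $J'$ shorter than $J$ and integers $a\geq 0$ with $a+|J'|\le|J|$.

\begin{prop}\label{prop:iwasawa}
Let $v$ be a highest weight vector of $M(\nu)$. Then $\xi\mapsto1\otimes v$ defines an isomorphism $P(\nu)\cong\Ui\otimes M(\nu)$.
\end{prop}

\begin{proof}
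The element $1\otimes v$ satisfies \eqref{eq:Pnu}, so the map exists. Choose a monomial basis $\{F_J\}$ of $\U^-$. Since $\cH\xi\subset\xi\cH$, the elements $B_J\xi$ span $P(\nu)$ as a right $\Ui$-module by (K2). By \eqref{eq:tri}, their images are unitriangular with respect to the right basis $\{1\otimes F_Jv\}$ of $\Ui\otimes M(\nu)$. So the images form a basis, and the map is bijective.
\end{proof}

\subsection{A rank one computation}

\begin{lem}\label{lem:rank1}
Let $v\in M$ be singular of weight $\nu$, and suppose that $n=\langle h_i,\nu\rangle+1$ is positive. Then $D_i^{(n)}(1\otimes v)=1\otimes F_i^{(n)}v$.
\end{lem}

\begin{proof}
Put $u_k=1\otimes F_i^kv$. The space $\U^+_\gamma$ kills $F_i^kv$ unless $\gamma\in\mathbb N\alpha_i$. So only the component $\gamma=\alpha_i$ of (K3) contributes to $L_iu_k$, and $z_iu_k=z_i\otimes F_i^kv$. For both white and black $i$ we obtain
\begin{equation}\label{eq:rec}
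u_{k+1}=(L_i-q_i^{2k-n+1}R_i)\,u_k-q_i^{2k-n}[k]_i[n-k]_i\,z_i\,u_{k-1}.
\end{equation}
Let $V_n$ be the $n$-dimensional simple module over $\U_i=\langle E_i,F_i,\tK_i^{\pm1}\rangle$. Then \eqref{eq:rec} is the recursion for the principal minors of a tridiagonal matrix, and it gives $u_n=f(L_i,R_i,z_i)u_0$ with
\[
f(x,y,z)=\det\big(x-y\tK_i^{-1}-F_i-q_i^{-1}zE_i\tK_i^{-1}\ \big|\ V_n\big).
\]
This polynomial is homogeneous if $x,y,z$ have degrees $1,1,2$. So it is determined by its values at $z=1$ and $y=[r]_i$, $r\in\mathbb Z$.

Let $b_r=[r]_i\tK_i^{-1}+F_i+q_i^{-1}E_i\tK_i^{-1}$. On $V_1$ its eigenvalue is $[r]_i$. On $V_2$ its characteristic polynomial is $x^2-[2]_i[r]_ix+[r]_i^2-1$, with roots $[r\pm1]_i$. Since $\Delta(b_r)=b_r\otimes\tK_i^{-1}+1\otimes b_0$, each eigenvalue $[s]_i$ of $b_r$ on $V_n$ gives the eigenvalues $[s\pm1]_i$ on $V_n\otimes V_2\cong V_{n+1}\oplus V_{n-1}$. By induction, the eigenvalues on $V_n$ are $[r+m]_i$ for $m=n-1,n-3,\dots,1-n$. Finally,
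\[
(x-[r+m]_i)(x-[r-m]_i)=x^2-(q_i^m+q_i^{-m})[r]_ix+[r]_i^2-[m]_i^2 .
\]
Hence $f(L_i,R_i,z_i)=[n]_i^!\,D_i^{(n)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}
Identify $P(0)$ with $\Ui\otimes M(0)$ by Proposition~\ref{prop:iwasawa}. Applying Lemma~\ref{lem:rank1} once for each letter of a reduced expression, we get $\xi_w=1\otimes v_w$. Proposition~\ref{prop:iwasawa} for $M_w\cong M(w\cdot0)$ then gives
\begin{equation}\label{eq:PM}
P(w\cdot0)\cong P_w=\Ui\otimes M_w,\qquad\ov P_w=\Ui\otimes\ov M_w .
\end{equation}
The map $M(0)\to\Bbbk$ induces the bimodule map $\xi_e\mapsto1$, which is multiplication. So the two complexes in the theorem are $\Ui\otimes C$ and $\Ui\otimes\ov C$, and all four statements follow from Theorem~\ref{thm:BGG}. \qed

\subsection{Proof of Corollary~\ref{cor:serre}}
The derivation $\delta b=b\xi_e-\xi_eb$ kills $\cH$ and sends $B_k$ to $\xi_{s_k}$. So it maps the subalgebra $A_i=\sum_kB_i^k\cH$ into $P_{s_i}$, and
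\[
\delta C_{ij}\equiv D_i^{(1-a_{ij})}\xi_{s_j}=\xi_{s_is_j}\equiv0\pmod{P_{s_i}} .
\]
Choose monomials $F_J$ whose images form a basis of $M(0)/M_{s_i}=\U^-/\U^-F_i$. The $F_JF_i^k$ span $\U^-$, so by (K2) we can write $C_{ij}=\sum_JB_Jc_J$ with $c_J\in A_i$. Then
\[
\sum_{J\ne\emptyset}(B_J\xi_e-\xi_eB_J)c_J=0\quad\text{in }\ \Ui\otimes(M(0)/M_{s_i}).
\]
By \eqref{eq:tri}, the longest nonempty words $J$ with $c_J\ne0$ would contribute a nonzero top term $\sum c_J\otimes F_Jv_e$. Hence there are none, and $C_{ij}\in A_i$.

Now let $j\in I_\circ$ and $j\ne\tau i$. Consider the automorphism of $\U$ which negates $E_k$ and $F_k$ for $k\in\{j,\tau j\}$ and fixes the other generators. It negates $B_j$ and fixes $A_i$ pointwise. So $C_{ij}=-C_{ij}$. \qed

\section{From the resolution to the dg algebra}\label{sec:dg}

\subsection{A lifting result}
Let $S\subset A$ be algebras. In this subsection $\otimes$ means $\otimes_S$, and all maps, splittings and homotopies are $S$-bimodule maps. Upper indices are called \emph{depth}, and depths add in tensor products. We assume the following.
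\begin{itemize}
\item[(a)] $A=\bigoplus_{a\ge0}A^a$ as a bimodule, with $A^0=S$ and $A^{\le a}A^{\le b}\subset A^{\le a+b}$.
\item[(b)] We have bimodules $\cX_n=\bigoplus_{c\ge1}\cX_n^c$ for $n\ge1$, and a map $\iota:\cX_1\to A$ which does not raise depth. The $A$-bimodules $\ov P_0=A\otimes A$ and $\ov P_n=A\otimes\cX_n\otimes A$ form a complex, with $\partial x=\iota x\otimes1-1\otimes\iota x$ for $x\in\cX_1$.
\item[(c)] $\partial$ does not raise depth, and $\partial\cX_n^c\subset A\otimes\cX_{n-1}^{<c}\otimes A$ for $n\ge2$.
\item[(d)] For every $N$, multiplication $\ov P{}^{\le N}\to A^{\le N}$ is a homotopy equivalence.
\end{itemize}
Let $\cF$ be the tensor algebra over $S$ of $\cX=\bigoplus_n\cX_n$, with $\cX_n$ in degree $n-1$. Define $p$ (extending $\iota$) and $\nabla$ as in Section~\ref{sec:main}.

\begin{prop}\label{prop:lift}
There is a dg algebra differential $d$ on $\cF$ such that $\nabla d=\partial$ on $\cX_n$ for $n\ge2$, and $p$ is a quasi-isomorphism.
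\end{prop}

\begin{proof}
We define $d$ on $\cX^N$ by induction on $N$, so that
\begin{itemize}
\item[(i)] $d\cX^N$ has depth at most $N$ and involves only generators of depth less than $N$;
\item[(ii)] $d^2=0$ and $pd=0$ on $\cX^N$, and $\nabla d=\partial$ on $\cX^N_n$ for $n\ge2$;
\item[(iii)] $p:\cF^{\le N}\to A^{\le N}$ is a homotopy equivalence.
\end{itemize}
The case $N=0$ is trivial. Assume these statements in all depths below $N$. Then $\gr^a\cF\to A^a$ is a homotopy equivalence for $a<N$.

Let $\cY$ be either $\cX^{<N}$, or $\cX^{\le N}$ once $d$ has been defined on it with (i) and (ii). Let $\cG\subset\cF$ be the dg subalgebra generated by $S$ and $\cY$. Let $\cQ=A\otimes\cY\otimes A$, graded by the degree of $\cY$; by (c) it is a complex under $\partial$. For $R=A$ or $\cG$, put
\[
\Omega_R=\ker(R\otimes R\to R),\qquad\delta r=r\otimes1-1\otimes r,\qquad\ov R=R/S.
\]
Square brackets will denote augmented complexes, with the target in degree $-1$.

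\smallskip
\noindent\emph{Claim. The map $(\nabla,\delta):[\cG\to A]^{\le N}\to[\cQ\to\Omega_A]^{\le N}$ is a homotopy equivalence.}
\smallskip

As $\cG$ is a tensor algebra, $g\otimes y\otimes g'\mapsto g\,\delta(y)\,g'$ identifies $\cG\otimes\cY\otimes\cG$ with $\Omega_\cG$. By (ii), $p\otimes1\otimes p:\Omega_\cG\to\cQ$ is a chain map. The map in the claim factors as
\[
[\cG\to A]\xrightarrow{\ \delta\ }[\Omega_\cG\to\Omega_A]\longrightarrow[\cQ\to\Omega_A],
\]
and we treat the two arrows separately.

For the first, $\Omega_R\cong R\otimes\ov R$ gives a sequence
\[
0\to S\to R\xrightarrow{\delta}\Omega_R\to\ov R\otimes\ov R\to0,
\]
which is termwise split exact in depth $\le N$. So it suffices to show that $[\ov\cG\otimes\ov\cG\to\ov A\otimes\ov A]^{\le N}$ is contractible. This complex has a finite termwise split filtration with quotients $[\gr^a\cG\otimes\gr^b\cG\to A^a\otimes A^b]$, where $a,b\ge1$ and $a+b\le N$. These are contractible because $a,b<N$.

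For the second, filter $\Omega_\cG^{\le N}$ and $\cQ^{\le N}$ by the depth $c$ of the middle factor, and then by the depths $a,b$ of the outer factors. By (i) and (c), the differential of the middle factor lowers $c$. So on the quotients we get the maps $\gr^a\cG\otimes\cY^c\otimes\gr^b\cG\to A^a\otimes\cY^c\otimes A^b$, with zero differential on $\cY^c$. They are homotopy equivalences because $a+b\le N-c<N$. This proves the claim.

\smallskip
We now define $d$ on $\cX^N$. It is zero on $\cX_1^N$. Let $Z=\cX^N_{n+1}$ with $n\ge1$, and take $\cY=\cX^{<N}$. By (c), $\partial|_Z$ is a cycle of degree $n-1$ in $\operatorname{Hom}(Z,[\cQ\to\Omega_A]^{\le N})$. By the claim, there are maps $f:Z\to\cG_{n-1}^{\le N}$ and $\eta:Z\to\cQ_n^{\le N}$ with
\[
df=0,\qquad pf=0,\qquad\partial|_Z=\nabla f+\partial\eta .
\]
By (iii), $p$ has sections $\sigma:A^a\to\cG_0^{\le a}$ for $a<N$. Let $\tilde\eta:Z\to\cG_n^{\le N}$ be the composite of $\eta$ with $u\otimes y\otimes u'\mapsto\sigma(u)\,y\,\sigma(u')$. Here $y$ has positive degree, so $p(y)=0$ and $\nabla\tilde\eta=\eta$. Then $d|_Z:=f+d\tilde\eta$ satisfies (i) and (ii).

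Finally take $\cY=\cX^{\le N}$. Then $\cG^{\le N}=\cF^{\le N}$, and $[\cQ\to\Omega_A]^{\le N}$ is contractible by (d). The claim gives (iii), which completes the induction. Taking the union over $N$ shows that $p$ is a quasi-isomorphism.
\end{proof}

The last step applies to any choice of $d|_{\cX^N}$ which satisfies (i) and (ii). We will use this freedom below.

\subsection{Verification of the hypotheses}
Take $S=\cM$ and $A=\Ui$. Unadorned tensor products are again over $\Bbbk$. The depth of a weight $-\sum_km_k\alpha_k$ is $\sum_{k\in I_\circ}m_k$. This defines gradings $\ov M_w=\bigoplus_b\ov M{}_w^b$ and $\ov C=\bigoplus_b\ov C{}^b$. Let $|w|$ be the depth of $w\cdot0$. Place $\cX_w$ in depth $|w|$, put $\cX_n=\bigoplus_{\ell(w)=n}\cX_w$, and let $\iota$ be the restriction of $p$.

If $w'\lessdot w$ lie in $W^\bullet$, then $w=s_\beta w'$ and $w'\cdot0-w\cdot0$ is a positive multiple of a positive root $\beta$. As $w\notin W_\bullet w'$, the root $\beta$ involves a white node. Hence
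\begin{equation}\label{eq:strict}
|w'|<|w|.
\end{equation}
Also $|w|\ge1$ for $e\ne w\in W^\bullet$. Indeed, $-w\cdot0$ is the sum of the positive roots made negative by $w^{-1}$, and one of these is a white simple root.

\begin{lem}\label{lem:filt}
For $w\in W^\bullet$ and all $N$, the following subspaces of $\ov P_w=\Ui\otimes\ov M_w$ are equal:
\[
\Phi_N=\sum_{a+b+|w|\le N}\Ui_{\le a}\,x_w\,\Ui_{\le b},\qquad\Psi_N=\sum_{a+b\le N}\Ui_{\le a}\otimes\ov M{}^b_w .
\]
\end{lem}

\begin{proof}
We have $x_w\in\Psi_{|w|}$. Each $\Psi_N$ is an $\cM$-bimodule. By (K3), multiplication by a white $B_i$ on either side maps $\Psi_N$ into $\Psi_{N+1}$. So $\Phi_N\subset\Psi_N$. Conversely, \eqref{eq:tri} shows by induction on the length of $J$ that $\Ui_{\le a}\otimes F_Jv_w\subset\Phi_{a+|J|+|w|}$ for all $a$.
\end{proof}

\begin{lem}\label{lem:split}
There is a decomposition $\Ui=\bigoplus_aA^a$ into $\cM$-bimodules with $A^{\le a}=\Ui_{\le a}$.
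\end{lem}

\begin{proof}
We first construct an $\cM$-bimodule projection $\pi:\U\to\cM$. Let $\mathfrak u^\pm\subset\U^\pm$ be the sum of the weight spaces whose weight involves a white root. The triangular decomposition gives $\U=\cM\U^0\oplus(\mathfrak u^-\U+\U\mathfrak u^+)$, and both summands are $\cM$-bimodules. Moreover $\cM\U^0=\bigoplus_{\mu\in Y/Y^\imath}\cM K_\mu$ as bimodules. Let $\pi$ be the projection onto the summand $\cM$.

The element $x_e\in\ov P_e=\Ui\otimes\ov M_e$ commutes with $\cM$. So
\[
\Theta:\Ui\to\cM\otimes\ov M_e,\qquad\Theta(b)=(\pi\otimes1)(b\,x_e),
\]
is an $\cM$-bimodule map. By Lemma~\ref{lem:filt} it maps $\Ui_{\le a}$ into $\cM\otimes\ov M{}_e^{\le a}$. By \eqref{eq:tri} and induction on the length of words, it maps $\Ui_{\le a}$ onto this space.

Choose monomials $F_J$ whose images form a basis of $\ov M_e=\U^-/\sum_{j\in I_\bullet}\U^-F_j$. Their products with monomials in the black $F_j$ span $\U^-$, so $\Ui=\sum_JB_J\cM$ by (K2). By \eqref{eq:tri}, the $\Theta(B_J)$ form a right $\cM$-basis of $\cM\otimes\ov M_e$. Hence $\Theta$ is bijective, and we put $A^a=\Theta^{-1}(\cM\otimes\ov M{}_e^a)$.
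\end{proof}

\subsection{Proof of Theorem~\ref{thm:dg}}
Lemma~\ref{lem:split} gives (a). Condition (b) follows from \eqref{eq:induced} and $\xi_{s_i}=B_i\xi_e-\xi_eB_i$. By Lemmas~\ref{lem:filt} and~\ref{lem:split},
\[
\ov P{}^{\le N}=\bigoplus_{a+b\le N}A^a\otimes\ov C{}^b
\]
as complexes of $\cM$-bimodules. Together with \eqref{eq:strict}, this gives (c).

By Theorem~\ref{thm:BGG}(3), $\ov C{}^b$ resolves $\Bbbk$ for $b=0$ and is exact for $b>0$. Its terms are integrable modules over the finite type Levi subalgebra $\cM\U^0$, so they are semisimple. The augmented complexes therefore have $\cM$-linear contractions. Tensoring these with $A^a$ gives (d). Proposition~\ref{prop:lift} now proves (1) and (2).

For (3), suppose that $dx_w=dy$. We may take $y$ of the same degree as $x_w$. Applying $\nabla$ shows that $x_w-\nabla y$ is a cycle of $\ov P$, hence a boundary. Its component in $\ov P_w$ is $x_w=1\otimes v_w$, a nonzero element of $\Ui\otimes\ov M{}_w^{|w|}$. But by \eqref{eq:strict}, this component of any boundary lies in $\Ui\otimes\ov M{}_w^{>|w|}$. This is a contradiction.

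For (4), let $w=s_is_j$, and let $r\in\cF_0$ be the element $D_i^{(1-a_{ij})}B_j-C_{ij}$. By Remark~\ref{rem:compare}, it has depth at most $2-a_{ij}=|w|$ and commutes with the $K_\mu$ as $x_w$ does. Also $p(r)=0$. So $\nabla r$ is a cycle in $P_{s_i}\oplus P_{s_j}$. Its second component is $D_i^{(1-a_{ij})}\xi_{s_j}=\xi_w$, so its first component is $-\xi_w$. Thus $\nabla r=\pm\partial x_w$, and $dx_w=\pm r$ is a choice satisfying (i) and (ii) in the proof of Proposition~\ref{prop:lift}. \qed

\section{The homology of split $\imath$quantum groups}\label{sec:tor}

In this section $I_\bullet=\emptyset$ and $\tau=\mathrm{id}$, so $\cH=\Bbbk$. Let $\varepsilon:\Ui\to\Bbbk$ be the character with $\varepsilon(B_i)=0$. For $w'\lessdot w$, write $w'\cdot0-w\cdot0=m(w,w')\beta$ with $\beta$ a positive real root. Thus $m(w,w')$ is the exponent $n_k$ of the letter of $w$ that is deleted to obtain $w'$.

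\begin{thm}\label{thm:tor}
$\Tor^{\Ui}_*(\Bbbk,\Bbbk)$ is the homology of the complex with basis $W$, graded by length, and differential
\[
w\longmapsto\sum_{w'\lessdot w,\ m(w,w')\text{ even}}\sgn(w,w')\,w' .
\]
\end{thm}

In finite type, the same parity rule governs the incidence numbers of Schubert cells in real flag manifolds \cite{Koc95,RS19}.

Only dimensions are at stake. So we may extend the field and rescale the $B_i$, as in \cite[\S3.3]{CLW21}, to arrange $z_i=1$. The first part of the next proof is close to an argument of Carlini \cite{Ca23}.

\begin{lem}\label{lem:cancel}
If $b,b'\in\Ui$ satisfy $bB_i=B_ib'$, then $\varepsilon(b)=\varepsilon(b')$.
\end{lem}

\begin{proof}
Let $T=\Bbbk[B_i]$. For a finite-dimensional $\U_i$-module $V$, the coproduct makes $T\otimes V$ a $T$-bimodule. The proof of Lemma~\ref{lem:rank1} gives $T\otimes V_n\cong\Bbbk[L_i,R_i]/(D_i^{(n)})$. By Corollary~\ref{cor:serre}, $TB_jT$ is then a quotient of $T\otimes V_{1-a_{ij}}$ for $j\ne i$. Moreover $(T\otimes V)\otimes_T(T\otimes V')\cong T\otimes V'\otimes V$. By complete reducibility, $\Ui$ is a sum of quotients of the bimodules $T\otimes V_n$.

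Hence $(L_i-R_i)\,g\,b'=0$ for some product $g$ of operators $Q_{i,m}$. This gives $(gb)B_i=B_i(gb')=(gb')B_i$, and so $gb=gb'$ because $\Ui$ is a domain. Apply $\varepsilon$, and note that $g$ has nonzero constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Put $B_i^{[n]}=B_{i,\ov{n-1}}^{(n)}$ and $b_w=B_{i_1}^{[n_1]}\cdots B_{i_r}^{[n_r]}$. The resolution of Theorem~\ref{thm:res} consists of free right modules. Applying $-\otimes_{\Ui}\Bbbk$ gives a free resolution of $\Bbbk$ by the left ideals $\Ui b_w$. For $w'\lessdot w$ write $b_w=b_{w,w'}b_{w'}$. Then $\Tor$ is computed by the complex with basis $W$ and matrix entries $\sgn(w,w')\,\varepsilon(b_{w,w'})$.

The algebra $\Ui$ is graded by the root lattice modulo $2$, and $b_{w,w'}$ has degree $m(w,w')\beta$. A real root is nonzero modulo $2$. So $\varepsilon(b_{w,w'})=0$ if $m(w,w')$ is odd.

Let $c_i(n)$ be the lowest nonzero coefficient of the polynomial $B_i^{[n]}$, and put $c(w)=\prod_kc_{i_k}(n_k)$. This depends only on the set of coroots made negative by $w$. We show by induction on $\ell(w)$ that
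\[
\varepsilon(b_{w,w'})=c(w)/c(w')\qquad\text{if $m(w,w')$ is even}.
\]
The theorem then follows by rescaling the basis.

Write $w=s_iu>u$ and $b_w=B_i^{[n]}b_u$. If $w'=u$, then $n=m(w,w')$ is even and $\varepsilon(B_i^{[n]})=c_i(n)$, as required. Otherwise $w'=s_iu'>u'$ with $u'\lessdot u$ and $m(u,u')=m(w,w')$. Write $b_{w'}=B_i^{[n']}b_{u'}$. Then $n\equiv n'\pmod2$, and cancelling $b_{u'}$ gives
\[
b_{w,w'}\,B_i^{[n']}=B_i^{[n]}\,b_{u,u'} .
\]
If $n$ is even, apply $\varepsilon$. If $n$ is odd, both $B_i^{[n]}$ and $B_i^{[n']}$ have exactly one factor $B_i$, and we apply Lemma~\ref{lem:cancel}. In both cases $\varepsilon(b_{w,w'})\,c_i(n')=c_i(n)\,\varepsilon(b_{u,u'})$, which completes the induction.
\end{proof}

\begin{cor}
Let $\Ui$ be split with all $a_{ij}$ even. Then $\dim\Tor_n^{\Ui}(\Bbbk,\Bbbk)$ is the number of elements of $W$ of length $n$. No presentation of $\Ui$ has fewer generators or fewer relations than the Serre presentation, and no free bimodule resolution has smaller rank in any degree than that of Theorem~\ref{thm:res}. In particular, the $q$-Onsager algebra has infinite global dimension.
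\end{cor}

\begin{proof}
Simple reflections preserve the parity of heights, so every $n_k$ is odd. The differential in Theorem~\ref{thm:tor} is therefore zero. The dimension of $\Tor_n$ is a lower bound for the rank in degree $n$ of any free resolution. For $n=1$ and $n=2$ it also bounds the numbers of generators and of relations in any presentation.
\end{proof}

\end{document}
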